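# The exact constant-round approximation ratio of dominating set in every minor-closed class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a proper minor-closed class of graphs, and let $\kappa$ be the largest $k$ such that $\mathcal C$ contains the $k$-th power of every path. We prove that the best approximation ratio for minimum dominating set on $\mathcal C$, among deterministic constant-round LOCAL algorithms, is exactly $2\kappa+1$, and that it is attained. For $K_t$-minor-free graphs this gives $2t-3$, where the best known bound was $\Theta(t\sqrt{\log t})$. For $K_{s,t}$-minor-free graphs with $t\ge\max\{s,3\}$ it gives $2s+1$. The algorithm contracts the network wherever it can break symmetry. What remains is locally a Cayley graph of a torsion-free amenable group, whose degree we bound using Stallings' theorem.

## 1. Introduction

In the deterministic LOCAL model, the vertices of a finite graph $G$ have distinct integer identifiers. A *local algorithm* computes the output of each vertex from the ball of a fixed radius around it. Equivalently, it runs in a constant number of rounds. It has *ratio* $\alpha$ on a class $\mathcal C$ if, for every $G\in\mathcal C$ and all identifiers, it outputs a dominating set of size at most $\alpha\gamma(G)$. Here $\gamma(G)$ is the domination number.

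### Previous results

Lenzen, Oswald and Wattenhofer [15] began the search for the best ratio on planar graphs. Hilke, Lenzen and Suomela [13] proved the lower bound 7. The upper bound fell to $11+\varepsilon$ [12], then $8+\varepsilon$ [21], then $7+\varepsilon$ [2, 17], and finally 7 [3].

Some constant ratio is achievable on every proper minor-closed class $\mathcal C$ [8, 12]. The best general bounds depend on the density $a(\mathcal C)=\sup_{G\in\mathcal C}|E(G)|/|V(G)|$.

* Amiri and Siebertz [2] and Picavet [17] obtained $2a(\mathcal C)+1+\varepsilon$. They also allow an additive constant in the edge bound.
* Amiri, Siebertz and Wawrzyniak [3] obtained $2a+1$ for every rational $a\ge\max\{1,a(\mathcal C)\}$, and 7 on every fixed surface.
* No ratio below $2k+1$ is possible on $k$-th powers of paths [2]. Picavet proved a version of this in his thesis; see [17].

These bounds meet for bounded genus, for bounded treewidth or pathwidth, and for $K_t$-minor-free graphs with $t\le 9$. But density is not the answer in general. Bonamy, Gavoille, Picavet and Wesolek [4] obtained ratio 50 on $K_{2,t}$-minor-free graphs, whose density grows with $t$. The optimal ratio was open for these classes and for $K_t$-minor-free graphs with $t\ge10$; see [2, Table 2].

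### New results

Let $P_n^k$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $0<|i-j|\le k$, and write $P_n=P_n^1$. Let $\kappa(\mathcal C)$ be the least $k\ge0$ such that $P_n^{k+1}\notin\mathcal C$ for some $n$. It is finite because $P_t^{t-1}=K_t$.

**Theorem 1.** *Let $\mathcal C$ be a proper minor-closed class containing a nonempty graph. Some local algorithm has ratio $2\kappa(\mathcal C)+1$ on $\mathcal C$, and no local algorithm has a smaller ratio.*

**Corollary 2.** *The optimal ratio on $H$-minor-free graphs is as in the last column.*

| Excluded minor $H$ | Previous upper bound [2, 3, 4] | Optimal ratio |
|---|---|---|
| $K_t$, $t\ge10$ | $\Theta(t\sqrt{\log t})$ | $2t-3$ |
| $K_{2,t}$, $t\ge4$ | $\min\{t+2,\,50\}$ | $5$ |
| $K_{s,t}$, $t\ge s\ge3$ | $\Theta(t)$ for fixed $s$ | $2s+1$ |
| any $H$ of pathwidth $p\ge1$ | in general, grows with the order of $H$ | $2p-1$ or $2p+1$ |

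Our number of rounds depends only on $\mathcal C$, but it comes from a compactness argument and we give no explicit bound. Unlike [3], we use unbounded messages and compare with the integral optimum only.

### Method and credit

The main idea comes from Carmesin, Kontogeorgiou, Kurkofka and Turner [6]. A finite graph has no ends, so they study a finite Cayley graph through the ends of an infinite graph with the same balls. Nilpotency rules out tree-like branching, and their Stallings-type theorem leaves only the groups $C_i\times C_j$ with $j\in\{1,2\}$.

We apply this idea to networks that have no symmetry to begin with. The group arises from the algorithm's failure to break symmetry. A local limit replaces their local covering, and amenability replaces nilpotency. The two-ended groups that remain are $\mathbb Z\times C_j$ with $j\in\{1,2\}$. The case $j=1$ leads to the ratio $2\kappa+1+\varepsilon$, and the case $j=2$ lets us remove $\varepsilon$. We use their approach rather than their theorem.

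Several other ideas are borrowed.

* Contracting stars, and paying for cut edges with star centres, comes from [7].
* Selecting low-degree regions outright, and paying for errors with slack, comes from [3].
* Homogeneous ordered graphs were used for lower bounds in [10].
* Pebble games on rays appear in [5].
* Our "cores" follow Virág [20].

## 2. Tools

Fix $\mathcal C$ and put $k=\kappa(\mathcal C)$. If $k=0$, then $\mathcal C$ excludes a path. Its components then have bounded diameter and can be solved exactly. **From now on, $k\ge1$.**

We write $N[A]$ for the closed neighbourhood of $A$, and $N^i[A]$ for the set of vertices within distance $i$ of $A$. The set of edges leaving $A$ is $\partial A$. All arbitrary choices in algorithms are made using the identifiers. We use the following known results.

* **F1** (Mader [16]). There is $d\ge1$ such that every graph in $\mathcal C$ has an orientation with out-degrees at most $d$.
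* **F2** (hyperfiniteness, from the separator theorem [1]). For all $\Delta$ and $\theta>0$ there is $L$ with the following property. Every $n$-vertex graph in $\mathcal C$ of maximum degree at most $\Delta$ can be split into components of order at most $L$ by deleting at most $\theta n$ edges.
* **F3** ([8, 12]). Some local algorithm has a constant ratio $c_0$ on $\mathcal C$.
* **F4** (Stallings [18]). A finitely generated torsion-free group with more than one end is $\mathbb Z$ or a free product of two nontrivial groups.
* **F5** (Thomassen [19]). A connected, locally finite, vertex-transitive, one-ended, nonplanar graph has every finite complete graph as a minor.
* **F6** (Halin's grid theorem [11]). If an end of a graph contains infinitely many disjoint rays, then every finite planar graph is a minor of the graph.
* **F7** ([9, Theorem 3.4.2]). A finite connected vertex-transitive graph of degree at least 3 is 3-connected.

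A finitely generated group is *amenable* if $\inf|\partial A|/|A|=0$, where $A$ ranges over the finite nonempty vertex sets of a locally finite Cayley graph. Such a group has no free subgroup of rank two.

The Cartesian product $K_t\square P_n$ is a subgraph of $P^t_{tn}$. Conversely, $P_n^t$ is a minor of $K_t\square P_{n+t-1}$: give vertex $i$ the branch set $\{i\bmod t\}\times\{i,\dots,i+t-1\}$. Hence
$$K_{k+1}\square P_n\notin\mathcal C\quad\text{for some }n.\tag{1}$$

## 3. Minors of Cayley graphs

**Lemma 3.** *Let $J$ be a finite connected vertex-transitive graph of degree at least $t-1$. For every $n$ there is $n'$ such that $K_t\square P_n$ is a minor of $J\square P_{n'}$.*

*Proof.* If $J$ has degree at most 2, or has exactly $t$ vertices, then $K_t$ is a minor of $J$ and we are done. Otherwise $J$ has more than $t$ vertices, and it is 3-connected by F7.

Place $t$ pebbles on distinct vertices. A move slides one pebble to an adjacent empty vertex, or does nothing. We claim that any two pebbles can be made adjacent.

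Keep the first pebble at its vertex $u$. Suppose the second is at $x$, and let $y\ne u$ be a neighbour of $x$. The graph $J-u-x$ is connected and has an empty vertex. Shifting the pebbles along a shortest path in it from $y$ to an empty vertex frees $y$, so the second pebble can move to $y$. In this way it can follow a path in $J-u$ to a neighbour of $u$.

Now play $n$ consecutive phases, in each of which every pair of pebbles is adjacent after some move. In the $\ell$-th copy of $J$, assign to each pebble its positions before and after move $\ell$. For each pebble and each phase, the assigned vertices form a connected set. These sets are disjoint, and contracting them gives a graph containing $K_t\square P_n$. ∎

A *signed graph* $Z$ has a sign $\sigma(e)\in\mathbb Z_2$ on each edge. Its *double* has vertex set $V(Z)\times\mathbb Z_2$. The edges of the double are $(v,0)(v,1)$ for each vertex $v$, and $(u,i)(v,i+\sigma(uv))$ for each edge $uv$ and each $i\in\mathbb Z_2$. Note that $Z$ is a minor of its double.

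**Proposition 4.** *Let $X_1$ be a connected simple Cayley graph, of degree $2s\ge2$, of a torsion-free amenable group $\Gamma$. Give it a $\Gamma$-invariant signing, and let $X_2$ be its double. For every $n$, the graph $X_1$ has a $K_s\square P_n$ minor and $X_2$ has a $K_{s+1}\square P_n$ minor.*

*Proof.* Fix $j\in\{1,2\}$ and put $t=s+j-1$. The graph $X_j$ is a Cayley graph of the amenable group $\Lambda=\Gamma\times\mathbb Z_j$, of degree $2s+j-1$. For $j=2$, the generators are the old generators paired with their signs, together with the involution $h$ generating $\mathbb Z_2$.

A free product of two nontrivial torsion-free groups contains a free group of rank two. So by F4, either $\Gamma$ is one-ended or $\Gamma\cong\mathbb Z$.

*Case 1: $\Gamma$ is one-ended.* Then so is $X_j$. If $X_j$ is nonplanar, apply F5. If it is planar, every finite vertex set $A$ satisfies $(2s+j-1)|A|\le6|A|+|\partial A|$. Amenability gives $2s+j-1\le6$. Hence $t\le3$, and $K_t\square P_n$ is planar.

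Let $a$ be one of the generators of $\Gamma$. The subgroup $\langle a\rangle$ is infinite, and it has infinite index because $\Gamma$ is one-ended. Its left cosets give infinitely many disjoint rays in $X_1$, and these lift to $X_2$. Apply F6.

*Case 2: $\Gamma=\mathbb Z$.* Write the generators of $\Lambda$ as $\pm b_1,\dots,\pm b_s$, together with $h$ if $j=2$. Choose the notation so that the first coordinates of the $b_i$ are $0<a_1<\dots<a_s=q$.

Let $J$ be the Cayley graph of the finite group $\Lambda/\langle b_s\rangle$ with respect to the images of $b_1,\dots,b_{s-1}$ and, if $j=2$, of $h$. These $t-1$ images generate the group and are distinct and nonzero. So $J$ is connected and has degree at least $t-1$.

Divide $\Lambda$ into the blocks $[2q\ell,2q(\ell+1))\times\mathbb Z_j$. Each coset of $\langle b_s\rangle$ meets each block in two adjacent vertices $x$ and $x+b_s$, with $x$ in the first half of the block. Contract all these pairs. The vertices $x+b_i$ for $i<s$, and $x+h$ if $j=2$, lie in the same block as $x$. So each contracted block contains a copy of $J$. Consecutive copies are joined along the cosets. Thus $J\square P_{n'}$ is a minor of $X_j$ for every $n'$, and Lemma 3 applies. ∎

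## 4. Finite graphs that look the same everywhere

Let $Z$ be a signed graph with a linear order on its vertices. The *$r$-type* of a vertex $v$ is the isomorphism class of $Z[N^r[v]]$ as an ordered signed graph rooted at $v$. For bounded degree there are finitely many $r$-types.

**Lemma 5.** *For every $\Delta$ there is $r\ge1$ with the following property. Let $Z$ be a finite ordered signed graph of maximum degree at most $\Delta$. Let $K$ be a nonempty set of vertices, all of the same $r$-type, with $|\partial K|\le|K|/r$.*

1. *If $Z[K]\in\mathcal C$, then the vertices of $K$ have degree at most $2k$ in $Z$.*
2. *If the double of $Z[K]$ is in $\mathcal C$, then they have degree less than $2k$ in $Z$.*

*Proof.* Suppose there is a counterexample $(Z_r,K_r)$ for every $r$. In either case $Z_r[K_r]\in\mathcal C$. Pass to a subsequence on which the same assertion fails and on which, for each $\rho$, the $\rho$-type of the vertices of $K_r$ is eventually a constant $\tau_\rho$.

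Each $\tau_{\rho+1}$ restricts to $\tau_\rho$. Their union is a connected ordered signed graph $X$ with a root $o$ whose $\rho$-type is $\tau_\rho$ for all $\rho$.

*The limit is a Cayley graph.* For fixed $\ell$, at most $(\Delta+1)^\ell|K_r|/r$ vertices $v\in K_r$ have $N^\ell[v]\not\subseteq K_r$. Hence
$$\text{for all large } r,\text{ some } v\in K_r\text{ has }N^\ell[v]\subseteq K_r.\tag{2}$$

Let $x\in V(X)$ be at distance $\ell$ from $o$, and fix $\rho$. For large $r$, identify the $(\ell+\rho)$-ball around $o$ with the one around a vertex $v$ as in (2). Then $x$ corresponds to a vertex of $K_r$. So $x$ has $\rho$-type $\tau_\rho$.

Thus the $\rho$-balls around $o$ and $x$ are isomorphic for every $\rho$. An isomorphism between finite ordered sets is unique, so these isomorphisms are compatible. Their union is the unique automorphism of the ordered signed graph $X$ that sends $o$ to $x$.

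The automorphism group $\Gamma$ of this structure therefore acts freely and transitively. So $X$ is a Cayley graph of $\Gamma$ with an invariant signing. If $g\ne1$, the sequence $o,go,g^2o,\dots$ is strictly monotone, so $\Gamma$ is torsion-free. In particular no generator is an involution, and $X$ has even degree $2s$.

*The group is amenable.* Given $\theta>0$, apply F2 to $Z_r[K_r]$. The resulting components $A$ satisfy $\sum|\partial A|\le(2\theta+1/r)|K_r|$, with boundaries taken in $Z_r$. For large $r$, one of them has $|\partial A|\le3\theta|A|$. The set $N[A]$ lies in the $L$-ball around a vertex of $A$, and for large $r$ that ball has type $\tau_L$. So $X$ has a set of the same size with the same number of boundary edges.

*The contradiction.* By (2), every ball of $X$ embeds, with its signs, in some $Z_r[K_r]$. If assertion 1 fails, then $s\ge k+1$ and every finite minor of $X$ is in $\mathcal C$. If assertion 2 fails, then $s\ge k$ and every finite minor of the double of $X$ is in $\mathcal C$. In both cases Proposition 4 contradicts (1). ∎

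## 5. Local contraction to degree $2k$

Let $G\in\mathcal C$ be given with a partition into connected sets, called *cells*. A *link* is a pair of adjacent cells. Let $m$ be the number of links. We are also given a coarser partition $\mathcal U_0$ whose parts induce connected subgraphs of bounded diameter.

For any coarsening $\mathcal U$ of $\mathcal U_0$ into connected parts, the simple quotient graph $G/\mathcal U$ is in $\mathcal C$. The *weight* $w(UU')$ of one of its edges is the number of links between $U$ and $U'$.

A *labelling rule* assigns to each part $U$ of such a partition a label from a fixed finite set. It must be locally computable when the parts have bounded diameter. It may depend on the partition only through the parts within distance 2 of $U$ in $G/\mathcal U$.

Let $Y$ be a spanning subgraph of $G/\mathcal U$. A part is *intact* if all its edges in $G/\mathcal U$ belong to $Y$. A vertex $v\in U$ is *full* if it has neighbours in $2k$ different parts that are adjacent to $U$ in $Y$.

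**Theorem 6.** *Fix a rational $\eta\in(0,1]$ and a labelling rule. Some local algorithm computes a coarsening $\mathcal U$ of $\mathcal U_0$ into connected parts of bounded diameter, and a spanning subgraph $Y$ of $G/\mathcal U$, such that:*

* **(a)** *the edges of $G/\mathcal U$ outside $Y$ have total weight at most $\eta m$;*
* **(b)** *$Y$ has maximum degree at most $2k$;*
* **(c)** *every part contains at most one full vertex;*
* **(d)** *if $UU'\in E(Y)$ and all parts in $N_Y[U]\cup N_Y[U']$ are intact, then $U$ and $U'$ have the same label with respect to $\mathcal U$.*

*Proof.* Put
$$\beta=\eta/3,\qquad\theta=\beta/(4d+22),\qquad\Delta=\lceil\theta^{-3}\rceil.$$
Take $r$ from Lemma 5 and $L$ from F2, and put $c=\theta^7/(8r)$.

The algorithm works in stages, starting from $\mathcal U_0$. Each part is *active* or *retired*, and initially all are active. Retired parts never change.

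In a given stage, let $Q$ be the weighted graph formed by the quotient edges between active parts, without isolated vertices. Let $\omega$ be its total weight. Let $\operatorname{vol}(U)$ be the total weight of the edges of $Q$ at $U$, so that the volumes sum to $2\omega$. A stage has four steps.

**Step 1: classify the edges.** Let $UU'$ be an edge of $Q$ with $\operatorname{vol}(U)\le\operatorname{vol}(U')$. It is

* *light* if $w(UU')<\theta\operatorname{vol}(U)$;
* *steep* if it is not light and $\operatorname{vol}(U)<\theta^2\operatorname{vol}(U')$.

The remaining edges form a spanning subgraph $Z$ of $Q$. Each edge of $Z$ has weight at least $\theta^3$ times the volume of either end. So $Z$ has maximum degree at most $\Delta$. Orienting $Q$ by F1 and charging each light edge to its tail gives
$$w(\text{light})\le2d\theta\omega.\tag{3}$$

**Step 2: find stars among the steep edges.** Each part that is the smaller-volume end of a steep edge chooses one such edge, and calls the other end its parent. The chosen edges form a rooted forest $F$. Since they are not light, $w(\text{steep})\le w(F)/\theta$.

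Let $b(U)$ be the total weight of the edges from $U$ to its children. Each of these edges has weight at most $\theta^2\operatorname{vol}(U)$. So $U$ can split its children into two groups, each joined to $U$ with weight at least $(b(U)-\theta^2\operatorname{vol}(U))/2$.

Declare the members of the group with the larger sum of $b$-values to be *hubs*. Roots are also hubs. The $b$-values of the hubs then sum to at least $w(F)/2$.

Let $F'$ consist of the edges from hubs to their non-hub children. It is a star forest, and $w(F')\ge w(F)/4-\theta^2\omega$. Hence
$$w(\text{steep})\le4w(F')/\theta+4\theta\omega.\tag{4}$$

**Step 3: colour the parts.** Call $U$ *doubled* if it has degree exactly $2k$ in $Z$ and contains two vertices that each have a neighbour in every $Z$-neighbour of $U$. Split each doubled part into connected halves $U^0,U^1$, each containing one of these two vertices.

Suppose $UU'\in E(Z)$ and both ends are doubled. The bipartite adjacency graph between $\{U^0,U^1\}$ and $\{U'^0,U'^1\}$ has no isolated vertex, so it has a perfect matching. We can therefore choose a sign $\sigma(UU')$ such that $U^i$ is adjacent to $U'^{\,i+\sigma(UU')}$ for both $i$. Give all other edges of $Z$ sign 0. For every set $K$ of doubled parts, the double of $Z[K]$ is now a minor of $G$.

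Order the parts by their least identifiers. The *colour* of $U$ records:

* its label with respect to the whole current partition;
* whether it is doubled;
* its $r$-type in $Z$;
* the value $\lfloor\log_2\operatorname{vol}(U)\rfloor\bmod\Delta$.

The number of colours is bounded. Compute a maximal matching $M$ in the graph of bichromatic edges of $Z$. This takes constantly many rounds: process the pairs of colours in turn, and let the unmatched parts of the first colour propose to their neighbours of the second colour one at a time.

Let $Z_0$ be the spanning subgraph formed by the monochromatic edges of $Z$. Across an edge of $Z$, the value $\lfloor\log_2\operatorname{vol}\rfloor$ changes by less than $\Delta$. So it is constant on each component of $Z_0$, and volumes within such a component differ by a factor of at most 2.

Call a part *wild* if it is doubled or has $Z$-degree greater than $2k$. This depends only on its colour. Obtain $Z_*$ from $Z_0$ by deleting all edges at wild parts.

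**Step 4: retire and merge.** For $\mathcal A\subseteq V(Q)$ put
$$f(\mathcal A)=(1-\beta)\operatorname{vol}(\mathcal A)-2w(Z_*[\mathcal A]).$$
This function is submodular, and $f(\mathcal A)\ge-\beta\operatorname{vol}(\mathcal A)$.

A *core* is a set $\mathcal A$ of at most $L$ parts that is connected in $Z_*$ and satisfies $f(\mathcal A)\le f(\mathcal A')$ for all $\mathcal A'\subseteq\mathcal A$. For a core $\mathcal A$ and any set $\mathcal B$,
$$f(\mathcal B\cup\mathcal A)\le f(\mathcal B)+f(\mathcal A)-f(\mathcal B\cap\mathcal A)\le f(\mathcal B).$$
So the union $\mathcal R$ of all cores has $f(\mathcal R)\le f(\varnothing)=0$. Membership in $\mathcal R$ is locally decidable.

Retire the parts in $\mathcal R$, and add the edges of $Z_*[\mathcal R]$ to $Y$. Discard all other edges of $Q$ that meet $\mathcal R$. The discarded weight is at most
$$\operatorname{vol}(\mathcal R)-2w(Z_*[\mathcal R])\le\beta\operatorname{vol}(\mathcal R).\tag{5}$$

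Finally, consider the edges of $M$, together with the edges of $F'$ that have no end covered by $M$. They form a star forest. Contract those that have no end in $\mathcal R$. This ends the stage.

**Claim.** *If $\omega>0$, the total weight between active parts falls by more than $c\omega$.*

Let $g$ be the decrease. Every edge of the star forest just described disappears from the active graph, and so does every edge meeting $\mathcal R$. In particular,
$$g\ge w(M)\qquad\text{and}\qquad g\ge\operatorname{vol}(\mathcal R)/2.\tag{6}$$
The parts covered by $M$ have total volume at most $2\theta^{-3}w(M)\le2\theta^{-3}g$. By maximality, they meet every bichromatic edge of $Z$. Therefore
$$w(\text{bichromatic edges of }Z)\le2\theta^{-3}g,\qquad w(F')\le3\theta^{-3}g.\tag{7}$$

Let $K$ be the vertex set of a component of $Z_0$ consisting of wild parts. By Lemma 5, more than $|K|/r$ edges of $Z$ leave $K$. Here we use assertion 2 if the parts are doubled, and assertion 1 otherwise. Each leaving edge is bichromatic and has weight at least $\theta^3\operatorname{vol}(K)/(2|K|)$. Summing over $K$ counts each edge at most twice, so by (7),
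$$\operatorname{vol}(\text{wild parts})\le8r\theta^{-6}g.\tag{8}$$

Suppose that $g\le c\omega$. By (3), (4), (7) and (8), the edges of $Q$ outside $Z_*$ have the following total weights:

* light edges, at most $2d\theta\omega$;
* steep edges, at most $5\theta\omega$;
* bichromatic edges of $Z$, at most $\theta\omega$;
* edges at wild parts, at most $\theta\omega$.

Apply F2 to each component $K$ of $Z_*$. This deletes at most $\theta|K|$ edges, each of weight at most $2\operatorname{vol}(K)/|K|$. The total deleted weight is at most $4\theta\omega$.

We obtain a partition of $V(Q)$ into sets $\mathcal A_i$ of size at most $L$ with
$$\sum_i w(Z_*[\mathcal A_i])\ge\omega-(2d+11)\theta\omega=(1-\beta/2)\omega.$$
Thus $\sum_i f(\mathcal A_i)\le-\beta\omega$.

Let $\mathcal A_i'$ minimise $f$ among the subsets of $\mathcal A_i$. The function $f$ is additive over sets with no $Z_*$-edges between them, so each component of $Z_*[\mathcal A_i']$ is a core. Hence $\mathcal A'_i\subseteq\mathcal R$, and
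$$-\beta\operatorname{vol}(\mathcal R)\le\sum_i f(\mathcal A_i')\le-\beta\omega.$$
Now (6) gives $g\ge\omega/2>c\omega$, a contradiction. This proves the claim.

**Conclusion.** Run $T$ stages, where $(1-c)^T\le\beta$. Then discard the remaining edges between active parts, which weigh at most $\beta m$. Each stage contracts a star forest, so diameters stay bounded and the whole computation is local.

By (5) and (6), each stage discards weight at most $2\beta g$. The decreases $g$ sum to at most $m$. So the total discarded weight is at most $3\beta m=\eta m$, which proves (a).

Parts incident with an edge of $Y$ were not wild when they retired. This gives (b). If such a part has degree $2k$ in $Y$, then its $Y$-neighbours were exactly its $Z$-neighbours, and it was not doubled. This gives (c).

The ends of an edge $UU'$ of $Y$ retired in the same stage, and had equal labels in that stage. Under the hypothesis of (d), every part within distance 2 of $U$ or $U'$ in the final quotient is joined to $U$ by a path in $Y$. So all these parts retired in that same stage and have not changed since. The two labels are therefore unchanged, which proves (d). ∎

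## 6. The upper bound in Theorem 1

Put
$$\alpha=2k+1,\qquad C=d\,c_0(1+\alpha^3),\qquad\eta=\frac1{6\alpha^3(\alpha^2+1)C},$$
taking $d$ and $c_0$ to be integers.

### The algorithm

Let $G\in\mathcal C$. Let $B$ be the set of vertices of degree at least $\alpha$, and let $G'=G[N^4[B]]$.

Use F3 to compute a dominating set of $G'$. Assign every other vertex of $G'$ to a neighbour in that set. This partitions $G'$ into stars, which are our cells, and each cell is dominated by its *centre*. By F1, the number of links satisfies
$$m\le d\,c_0\,\gamma(G').\tag{9}$$

In the graph of cells, grow a breadth-first forest from the cells that meet $B$. It has depth at most 4. Its trees define a partition $\mathcal U_0$ of $V(G')$ in which every part meets $B$.

For $U\subseteq V(G')$, let $\gamma'(U)$ be the least size of a subset of $V(G')$ that dominates $U$. Given a partition of $V(G')$, call a vertex *wide* if its closed neighbourhood in $G'$ meets at least $\alpha$ parts. Let $W$ be the set of wide vertices. The label of a part $U$ records which of the following two properties it has.

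* $U$ is *needy* if $\gamma'(U\setminus N[W])<\gamma'(U)$.
* $U$ is *strong* if some wide vertex of $U$ dominates all vertices of $N[B]$ that lie in $U$ or in a part adjacent to $U$.

This is a labelling rule. Apply Theorem 6 to $G'$ to obtain $\mathcal U$ and $Y$. Call a part *regular* if every part within distance 3 of it in $Y$ is intact.

The output is the union of:

1. all vertices outside $G'$;
2. for each regular needy part $U$, the set $W\cap N[U]$ and a smallest subset of $V(G')$ dominating $U\setminus N[W]$;
3. for each other part $U$, a smallest subset of $V(G')$ dominating $U$.

This is a local algorithm, and its output dominates $G$. Let $S$ be the set produced by items 2 and 3.

### Reduction to $G'$

Let $D$ be a minimum dominating set of $G$, and put $A=D\cap N^3[B]$. Then $A$ dominates $N^2[B]$, and $N[A]\subseteq V(G')$.

The vertices of $D\setminus A$ have degree at most $2k$ and dominate $V(G)\setminus N[A]$. So $|V(G)\setminus N[A]|\le\alpha|D\setminus A|$. Writing $O=V(G')\setminus N[A]$, it therefore suffices to prove
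$$|S|\le\alpha|A|+|O|.\tag{10}$$

Each $z\in O$ is at distance 3 or 4 from $B$. On a shortest path from $z$ to $B$, take the vertex at distance 2 from $B$. It is dominated by a vertex of $A\setminus B$. So $z$ is within distance 3 of $A\setminus B$ in $G-B$, a graph of maximum degree at most $2k$. Hence $|O|\le\alpha^3|A|$. Since $A\cup O$ dominates $G'$, inequality (9) gives
$$m\le C|A|.\tag{11}$$

Let $S_0$ be the set of centres of the cells in those links that join distinct parts not adjacent in $Y$. Let $e$ be the number of parts that are not regular. By (a), at most $2\eta m$ parts fail to be intact. Together with (b), this gives
$$|S_0|\le2\eta m,\qquad e\le2\alpha^3\eta m.\tag{12}$$

### Counting the output

Say that $a\in A$ *serves* a part $U$ if $N[a]$ meets $U$ and the part containing $a$ belongs to $N_Y[U]$. Let $A_1$ be the set of full vertices of $A$, and let $A_0=A\setminus A_1$. Let $s_i(U)$ be the number of vertices of $A_i$ that serve $U$. By (b),
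$$\sum_U s_1(U)=\alpha|A_1|,\qquad\sum_U s_0(U)\le(\alpha-1)|A_0|.\tag{13}$$

A part $U$ is dominated by the vertices that serve it, together with $U\cap(O\cup S_0)$. Indeed, if $x\in U$ is dominated by some $a\in A$ that does not serve $U$, then the centre of the cell of $x$ lies in $U\cap S_0$.

Put $y(U)=s_0(U)+|U\cap O|+|U\cap S_0|$. Since full vertices are wide, we obtain
$$\gamma'(U)\le s_1(U)+y(U),\qquad\gamma'(U\setminus N[W])\le y(U).\tag{14}$$

Summing the first inequality would already give (10) up to the small error $|S_0|$. The rest of the proof finds enough slack to pay for the errors.

Define $\operatorname{cost}(U)=1+\gamma'(U\setminus N[W])$ if $U$ is regular and needy, and $\operatorname{cost}(U)=\gamma'(U)$ otherwise.

Let $U$ be regular and needy. Every vertex of $W\cap N[U]$ lies in a part of $N_Y[U]$. That part is intact, and it is needy by (d). In an intact part every wide vertex is full, so by (c) there is at most one. Hence the union of the sets $W\cap N[U]$ in item 2 has at most as many vertices as there are needy parts. At most $e$ of those parts are not regular, so
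$$|S|\le e+\sum_U\operatorname{cost}(U).$$

Every part has $\operatorname{cost}(U)\le\gamma'(U)\le s_1(U)+y(U)$. A regular part, needy or not, also has $\operatorname{cost}(U)\le1+\gamma'(U\setminus N[W])\le1+y(U)$.

Let $n_2$ be the number of regular parts with $s_1(U)\ge2$. Summing and using (13),
$$|S|\le\alpha|A|+|O|+e+|S_0|-\bigl(|A_0|+n_2\bigr).\tag{15}$$

### The slack

**Lemma 7.** *No regular part is strong.*

*Proof.* Suppose $U$ is regular and strong. By (d), all parts within distance 2 of $U$ in $Y$ are strong. They are intact and contain wide vertices, so they have degree exactly $2k$ in $Y$.

Choose $b\in U\cap B$. The set $N[b]$ has at least $\alpha+1$ vertices, and they lie in the $\alpha$ parts of $N_Y[U]$. So two of them, $x$ and $x'$, lie in the same part $U'$. Each of the $2k$ neighbours of $U'$ in $Y$ is strong, and so contains a vertex adjacent to both $x$ and $x'$. Thus $x$ and $x'$ are both full, contradicting (c). ∎

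**Lemma 8.** $|A_0|+n_2\ge|A|/(\alpha^2+1)-e$.

*Proof.* Call a part $U$ *marked* if it is not regular, or $s_0(U)\ge1$, or $s_1(U)\ge2$. By (13), there are at most $e+\alpha|A_0|+n_2$ marked parts.

We show that every $a\in A_1$ serves a marked part. Let $U$ be the part containing $a$. Since $a$ is full, it serves all parts of $N_Y[U]$. If $U$ is not regular, we are done.

Otherwise $U$ is intact, and it is not strong by Lemma 7. Since $a$ is wide, some part $U'\in N_Y[U]$ contains a vertex $x\in N[B]$ that $a$ does not dominate. Another vertex $a'\in A$ dominates $x$. As $U'$ is intact, $a'$ serves $U'$. So both $a$ and $a'$ serve $U'$, and $U'$ is marked.

By (b) and (c), each part is served by at most $\alpha$ full vertices. Hence $|A_1|\le\alpha(e+\alpha|A_0|+n_2)$. It follows that $|A|\le(\alpha^2+1)(e+|A_0|+n_2)$. ∎

Combining (15), Lemma 8, (12) and (11) gives
$$|S|-\alpha|A|-|O|\le2e+|S_0|-\frac{|A|}{\alpha^2+1}\le6\alpha^3\eta C|A|-\frac{|A|}{\alpha^2+1}=0.$$
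This is (10). The algorithm therefore has ratio $2k+1$. ∎

## 7. The lower bound and Corollary 2

The lower bound is known [2]. We include the Ramsey argument for completeness.

*Proof of the lower bound in Theorem 1.* All graphs $P_n^k$ belong to $\mathcal C$. Consider an algorithm that uses balls of radius $\rho$, and put $h=2k\rho+1$. Colour each $h$-subset of $\{1,\dots,n\}$ by the output of the middle vertex of $P_h^k$ when it carries these identifiers in increasing order.

Fix $\ell\ge h+2k$. By repeated use of Ramsey's theorem, all but $O_{h,\ell}(1)$ identifiers can be partitioned into monochromatic sets of size $\ell$. Place each set, in increasing order, on a block of consecutive vertices of $P_n^k$.

The middle $\ell-2k\rho$ vertices of a block all give the same output. They include a whole closed neighbourhood, so they must all be selected. The output therefore has at least $(1-2k\rho/\ell)(n-O_{h,\ell}(1))$ vertices, whereas $\gamma(P_n^k)=\lceil n/(2k+1)\rceil$. Let $n$, and then $\ell$, tend to infinity. ∎

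*Proof of Corollary 2.* We compute $\kappa$ for the class of $H$-minor-free graphs.

Suppose $H$ has pathwidth $p\ge1$. The graph $P_n^{p-1}$ has pathwidth at most $p-1$, so $\kappa\ge p-1$. Also, $H$ is a subgraph of an interval graph with a proper $(p+1)$-colouring. Placing each interval in the row given by its colour exhibits $H$ as a minor of some $K_{p+1}\square P_n$. So $\kappa\in\{p-1,p\}$.

For $H=K_t$ we have $p=t-1$ and $P_t^{t-1}=K_t$. So $\kappa=t-2$.

For $H=K_{s,t}$ with $t\ge\max\{s,3\}$, the pathwidth is at most $s$, so $\kappa\le s$. For the reverse inequality we use the Colin de Verdière parameter $\mu$. It is minor-monotone, and $\mu(K_{s,t})=s+1$ [14]. By definition, $\mu(G)$ is the corank of a certain matrix whose nonzero off-diagonal entries are exactly at the edges of $G$. For $G=P_n^s$, row $i$ of such a matrix determines coordinate $i+s$ of a null vector from the earlier coordinates. So $\mu(P_n^s)\le s$, and $P_n^s$ has no $K_{s,t}$ minor. Hence $\kappa=s$. ∎
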